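\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\Fdot}{F_{\bullet}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\HG}{HG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title[When the congruence modulo four holds]{When the congruence modulo four holds in\\ real Schubert calculus with isotropic flags}
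\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lagrangian Grassmannian, real Schubert calculus, Horn inequalities}
\subjclass[2020]{14N15, 14P99}

\begin{document}

\begin{abstract}
Hein, Sottile, and Zelenko gave a sufficient condition for the numbers of real and of complex solutions to a symmetric Schubert problem with isotropic flags to agree modulo four. We give a condition that is necessary and sufficient. In the two cases that they left open, the congruence fails unless the problem attains equality in Horn inequalities of a kind that we identify.
\end{abstract}

\maketitle

\section*{Introduction}

Complex conjugation pairs off the nonreal solutions of a real enumerative problem, so their number is even. Hein, Sottile, and Zelenko found that this number is divisible by four for many symmetric Schubert problems on the Grassmannian of $m$-planes in $\C^{2m}$, first for osculating flags~\cite{HSZ1} and then for flags isotropic for a symplectic form~\cite{HSZ2}. Their hypothesis is that the partitions have at least $m{+}4$ diagonal boxes in total. The only other possible totals are $m$ and $m{+}2$. For these they reported experiments with both outcomes, and we know of no later results. We decide for every symmetric Schubert problem whether the congruence holds for all of its transverse real instances with isotropic flags.

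The congruence depends on the signs of the local monodromies of the solutions, and only Lagrangian solutions can make a sign negative. We study these solutions through the flags induced on them. Our dimension counts follow the method of Schofield~\cite{Sch} and Belkale~\cite{Be}, which was applied to Lagrangian Grassmannians in~\cite{BK,PS}. We also use stable factors as in Derksen and Weyman~\cite{DW}, the description of ramification by a determinant as in~\cite{BKR}, and Nicolaescu's Schubert calculus on the unitary group~\cite{Ni}.

Other restrictions on numbers of real solutions in the Schubert calculus come from degrees of maps~\cite{EG}, from signatures of Hermitian forms~\cite{Lu,MT}, and from the cohomology of real Grassmannians~\cite{FM}. Those results give lower bounds.

Section~\ref{S:one} contains the classification and some examples, and Section~\ref{S:two} contains its proof.

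\section{Symmetric Schubert Problems and Their Quotients}\label{S:one}

Give $V=\C^{2m}$ a symplectic form defined over $\R$, and write $\angle W$ for the annihilator of a subspace $W$. The fixed points of $\angle$ on $\Gr(m,V)$ are the \emph{Lagrangian} subspaces, which form $\LG(V)$. A complete flag $\Fdot$ is \emph{isotropic} if $\angle F_j=F_{2m-j}$ for all $j$. For a partition $\lambda$ in the $m\times m$ square, set
\[
 X_\lambda\Fdot\ :=\ \{H\in\Gr(m,V)\mid \dim H\cap F_{m+a-\lambda_a}\geq a\ \text{ for }a=1,\dotsc,m\}\,.
\]
A partition is \emph{symmetric} if it equals its transpose. It is then a union of $\ell(\lambda)$ diagonal hooks, whose lengths are distinct odd numbers.

A \emph{symmetric Schubert problem} of size $m$ is a list $\blambda=(\lambda^1,\dotsc,\lambda^s)$ of symmetric partitions with $\sum_i|\lambda^i|=m^2$ for which the number $d(\blambda)$ of points in
\begin{equation}\label{Eq:int}
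 X_{\lambda^1}\Fdot^1\cap\dotsb\cap X_{\lambda^s}\Fdot^s
\end{equation}
for general flags is positive. Its \emph{excess}
\[
 \eps(\blambda)\ :=\ \tfrac12\Bigl(\sum_i\ell(\lambda^i)-m\Bigr)
\]
is a nonnegative integer~\cite{HSZ2}. Call $\blambda$ \emph{trivial} if no length occurs twice among the diagonal hooks of $\lambda^1,\dotsc,\lambda^s$. By Lemma~\ref{L:parity}, this is equivalent to $d(\blambda)=1$.

An \emph{instance} is a list of isotropic flags, and its \emph{solutions} are the points of~\eqref{Eq:int}. It is \emph{transverse} if it has exactly $d(\blambda)$ solutions. It is \emph{real} if $\overline{\Fdot^i}=\Fdot^{\iota(i)}$ for an involution $\iota$ of $\{1,\dotsc,s\}$ with $\lambda^{\iota(i)}=\lambda^i$. We say that $\blambda$ \emph{satisfies the congruence} if the number of real solutions of each transverse real instance is congruent to $d(\blambda)$ modulo four. Trivial problems do so.

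For $0\leq k<m$ and $I=\{a_1<\dotsb<a_k\}\subset\{1,\dotsc,m\}$, let $\sigma_I$ be the Schubert class on $\Gr(k,\C^m)$ whose partition has parts $m-k+j-a_j$. A list $\bI=(I_1,\dotsc,I_s)$ of $k$-element subsets is \emph{tight} if
\[
 \sigma_{I_1}\dotsb\sigma_{I_s}\ \neq\ 0
 \qquad\text{and}\qquad
 \sum_{i=1}^s\sum_{a\in I_i}\lambda^i_a\ =\ km\,.
\]
That is, $\bI$ indexes a Horn inequality in which $\blambda$ attains equality. Deleting from each $\lambda^i$ the rows and columns indexed by $I_i$ gives a \emph{quotient} of $\blambda$. We will see that it is a symmetric Schubert problem of size $m{-}k$. When $k=0$ the quotient is $\blambda$.

Suppose that $\blambda$ is nontrivial of excess zero. Among the tight lists with nontrivial quotient, choose one with $k$ largest. We will see that $\sigma_{I_1}\dotsb\sigma_{I_s}$ is then $e(\blambda)$ times the class of a point, where $e(\blambda)$ does not depend on the choice.

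\begin{theorem}\label{Th:main}
A nontrivial symmetric Schubert problem $\blambda$ satisfies the congruence if and only if one of the following holds.
\begin{enumerate}
 \item $\sum_i\ell(\lambda^i)\geq m{+}4$.
 \item $\sum_i\ell(\lambda^i)=m{+}2$, and $\blambda$ has a nontrivial quotient of excess zero.
 \item $\sum_i\ell(\lambda^i)=m$, and $e(\blambda)\geq2$.
\end{enumerate}
In all other cases it is violated by a transverse instance in which every flag is real.
\end{theorem}

The sufficiency of (1) is due to Hein, Sottile, and Zelenko~\cite{HSZ2}. For many problems their condition is also necessary.

\begin{corollary}\label{C:sharp}
Let $\blambda$ be nontrivial. Suppose that $m\leq5$, or that at most two of the $\lambda^i$ have $\ell(\lambda^i)\geq2$, or that there is no tight list with $k>0$. Then $\blambda$ satisfies the congruence if and only if $\sum_i\ell(\lambda^i)\geq m{+}4$.
\end{corollary}

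\begin{example}\label{Ex:new}
Both new cases occur. Take $m=6$ and three copies of $(4,4,2,2)$, so that $d(\blambda)=6$. Three copies of $\{2,4,6\}$ form a tight list with quotient $(2,1)^3$. No smaller problem of excess zero is nontrivial, so $e(\blambda)=2$. Thus every transverse real instance has two or six real solutions.

Next take $m=10$, $\lambda^1=(7,6,6,6,6,6,1)$, and $\lambda^2=\lambda^3=(7,7,6,3,3,3,2)$, which have $m{+}2$ diagonal boxes. Let $I_1=\{3,4,5,6,9,10\}$ and $I_2=I_3=\{2,3,6,7,9,10\}$. The blocks $I_i\times I_i$, $I_i\times I_i^c$, and $I_i^c\times I_i^c$ of the $\lambda^i$ form the Schubert problems
\[
 (4,4,4,4)\cdot(4,3,2,1)^2=2\,,\quad (2,2,2,2)\cdot(3,3,1,1)^2=1\,,\quad (3,2,1)\cdot(3,1,1)^2=2\,.
\]
Hence $d(\blambda)>0$, by the criterion recalled in Subsection~\ref{S:filtered}. The second product is also $\sigma_{I_1}\sigma_{I_2}\sigma_{I_3}$, the list is tight, and the third problem is its quotient. Thus (2) holds.
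\end{example}

\begin{remark}\label{R:mult}
The congruence extends, with multiplicities, to any real instance with finitely many solutions whose real Lagrangian solutions are simple. Indeed, $\angle$ pairs the multiple real solutions, so under a real perturbation they produce a multiple of four nonreal solutions.

The condition on Lagrangian solutions is absent from the arXiv version of~\cite{HSZ2}, but it is needed. Take $m=3$ and the problem $(2,2)\cdot(1)^5=6$, which satisfies (1). In the chart of $3\times3$ matrices $M$, the first Schubert variety is $\{\operatorname{rank}M\leq1\}$. On it, the other conditions read $\det(1-S_iM)=1-\tr(S_iM)=0$, where the $S_i$ are arbitrary symmetric matrices. Choose real $S_i$ so that these equations say that $\frac12(M+M^T)=\operatorname{diag}(z,z,1{-}z)$ for some $z$. As $M+M^T$ is singular, $z^2(1-z)=0$, and there are no solutions at infinity. There are two simple nonreal solutions at $z=1$ and one real solution of multiplicity four at $z=0$, and $4\not\equiv6$ modulo four.
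\end{remark}

\section{Proof of Theorem~\ref{Th:main}}\label{S:two}

We first reduce the theorem to finding the hypersurfaces in the space of instances around which the monodromy is odd. We then show by counting dimensions that two Lagrangian solutions share a subspace that attains equality in a Horn inequality. This settles excess one. Excess zero requires in addition a rational function $f$, whose signs at the real Lagrangian solutions determine the number of real solutions modulo four. We write $d$ and $\eps$ for $d(\blambda)$ and $\eps(\blambda)$.

\subsection{Lagrangian solutions and monodromy}

The variety $X_\lambda\Fdot$ is defined by the conditions at the corners of $\lambda$, that is, at the rows $a$ with $\lambda_a>\lambda_{a+1}$. The subspaces $F_j$ in these conditions form a partial isotropic flag, and we discard the others. Let $B$ be the product of the resulting $s$ manifolds of partial flags. Let $\calU\subset B\times\Gr(m,V)$ consist of the pairs $(F,H)$ with $H$ a solution of $F$, and let $\pi$ be its projection to $B$. Let $\calL\subset\calU$ be the locus where $H$ is Lagrangian, and $\calL^\circ\subset\calL$ the locus where equality holds at every corner.

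Both $\calL$ and $\calL^\circ$ are homogeneous bundles over $\LG(V)$. As in~\cite{HSZ2}, $\calL$ is irreducible of dimension $\dim B-\eps$. Its real points are Zariski dense, and $\calL^\circ$ is smooth. A strict inequality at a corner adds at least two boxes on or above the diagonal, so $\calL\smallsetminus\calL^\circ$ has codimension at least two.

Let $c=c(\blambda)$ be the number of Lagrangian solutions of a general instance. It is zero when $\eps>0$, and is an intersection number on $\LG(V)$ when $\eps=0$. Flags osculating a suitable real rational normal curve are isotropic~\cite{HSZ1}. At distinct real points they give a transverse instance with only real solutions, by the theorem of Mukhin, Tarasov, and Varchenko~\cite{MTV}. Hence general instances are transverse, and some general instances with real flags have only real solutions.

\begin{lemma}\label{L:parity}
If $\blambda$ is trivial, then $\eps=0$ and $c=d=1$. Otherwise $c$ and $d$ are even.
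\end{lemma}

\begin{proof}
If $\blambda$ is trivial, its hook lengths are $1,3,\dotsc,2m{-}1$, as their sum is $m^2$. The longest hook forces $F_1\subset H\subset F_{2m-1}$, and removing it leaves a trivial problem in $F_{2m-1}/F_1$. Now use induction. Modulo two, each Schubert class of $\LG(V)$ is the product of the classes of its hooks, and these have square zero~\cite{Pr}. So a repeated hook makes $c$ even, and $d\equiv c$ modulo two.
\end{proof}

Let $D\subset B$ be an irreducible hypersurface, and take a small disc transverse to $D$ at a general point $F$. Call $D$ \emph{odd} if the monodromy around $F$ permutes the $d$ solutions by an odd permutation. The solutions in each cycle converge to a solution of $F$. The involution $\angle$ permutes the cycles, and it pairs off those whose limit is not Lagrangian. Thus \emph{only cycles with a Lagrangian limit affect the sign}. In particular, odd hypersurfaces lie in $\pi(\calL)$.

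\begin{lemma}\label{L:odd}
{\rm(a)} If some odd hypersurface has Zariski dense real points, then a transverse instance with real flags violates the congruence.

{\rm(b)} If no hypersurface is odd and $4\mid c$, then $\blambda$ satisfies the congruence.
\end{lemma}

\begin{proof}
Choose a real rational function on $\Gr(m,V)$ whose values $z_1,\dotsc,z_d$ on the solutions of a general instance are distinct, and put $\Delta:=\prod_{a<b}(z_a-z_b)^2\in\R(B)$. A hypersurface is odd exactly when $\Delta$ has odd order along it. At a general real instance with $r$ real solutions, the sign of $\Delta$ is $(-1)^{(d-r)/2}$. This proves (a).

In (b), we have $\Delta=g^2$ with $g\in\C(B)$, as the Picard group of $B$ has no torsion. Fix the involution $\iota$, which defines a real structure on $B$. The conjugate of $g$ for this structure is $\pm g$. So $\Delta$ has constant sign on the real points, and it suffices to check the congruence at one general real point.

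If $\iota$ moves no nonempty partition, take an instance with only real solutions. If it moves $\lambda^i\neq\emptyset$, choose $\Fdot^i$ so that the Hermitian form $\sqrt{-1}\langle v,\overline v\rangle$ is definite on $F^i_m$. Every solution $H$ meets $F^i_m$, so none satisfies $\overline H=\angle H$. Then the $c$ Lagrangian solutions are nonreal, and the other nonreal solutions form orbits of size four under conjugation and $\angle$.
\end{proof}

\subsection{Proof of Theorem~\ref{Th:main}}

The proofs of the next two lemmas occupy the remaining subsections.

\begin{lemma}\label{L:A}
If $\eps=1$, then $\pi(\calL)$ is a hypersurface. It is odd if and only if $\blambda$ has no nontrivial quotient of excess zero.
\end{lemma}

\begin{lemma}\label{L:B}
Let $\blambda$ be nontrivial with $\eps=0$.
\begin{enumerate}
\item[(a)] Every odd hypersurface has Zariski dense real points.
\item[(b)] If $e(\blambda)\geq2$, then the congruence holds for real flags, and $4\mid c$.
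\item[(c)] If $e(\blambda)=1$, then there is an odd hypersurface.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{Th:main}]
If $\eps\geq2$, then $c=0$ and $\pi(\calL)$ contains no hypersurface, so Lemma~\ref{L:odd}(b) applies. If $\eps=1$, then $c=0$ and only $\pi(\calL)$ can be odd, so Lemmas~\ref{L:odd} and~\ref{L:A} give the result. Let $\eps=0$. If $e(\blambda)=1$, the congruence fails by Lemmas~\ref{L:B} and~\ref{L:odd}(a). If $e(\blambda)\geq2$, the same lemmas show that no hypersurface is odd, and then Lemma~\ref{L:odd}(b) applies.
\end{proof}

\subsection{Filtered spaces}\label{S:filtered}

A \emph{filtered space} is a finite-dimensional vector space $X$ with $s$ decreasing filtrations indexed by $\R$. Each filtration has a multiset of $\dim X$ \emph{weights}, and the list of these multisets is the \emph{type} of $X$. Subspaces, quotients, and tensor products inherit filtrations. Let $X_i$ be the part of positive weight in the $i$th filtration. Write $h_1(X)$ and $h_0(X)$ for the dimensions of the kernel and cokernel of
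\[
 X_1\oplus\dotsb\oplus X_s\ \longrightarrow\ X\,.
\]
Elements of the kernel are \emph{relations} in $X$, and $X$ is \emph{acyclic} if the map is bijective. The number $\chi(X):=h_0(X)-h_1(X)$ depends only on the type. It is additive, and
\[
 \chi(S^2X)+\chi(\wedge^2X)=\chi(X\otimes X)\,,\qquad \chi(S^2X)-\chi(\wedge^2X)=\chi(X)\,.
\]
We use the snake lemma for these maps without comment. For example, if $X$ is acyclic and $Y\subset X$, then $\chi(Y)\geq0$, and equality makes $Y$ and $X/Y$ acyclic.

Let $\Hom(X,Y)$ be the space of maps that preserve all filtrations. Counting equations shows that its dimension is at least
\[
 \chi(X,Y)\ :=\ \dim X\dim Y-\sum_{i=1}^s\#\{(x,y)\mid x>y\}\,,
\]
where $x$ and $y$ run over the weights of the $i$th filtrations of $X$ and $Y$.

For a symmetric partition $\lambda$, number the groups of equal parts among $\lambda_1,\dotsc,\lambda_m$ by $1,2,\dotsc$. There is an $N$ such that the block $(j,j')$ lies in $\lambda$ exactly when $j+j'\leq N$. Give each row $a$ in group $j$ the weight $w_a:=2N+1-4j$. Then $(a,b)\in\lambda$ if and only if $w_a+w_b>0$. In this way $\blambda$ determines a type. Let $\calF$ be the variety of filtrations of this type on $H=\C^m$, a product of partial flag manifolds. We have
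\[
 \chi(H\otimes H)=0\,,\qquad \chi(H)=-2\eps\,,\qquad \chi(S^2H)=-\eps\,,\qquad\chi(\wedge^2H)=\eps\,.
\]
Each subquotient $X$ of $H$ has a \emph{shape}, the list of symmetric partitions formed by its pairs of weights with positive sum. We apply $c$ and the word trivial to $X$ through its shape. The zero space is trivial, with $c=1$.

The variety $\Omega$ of points of $\calF$ together with a subspace $U$ of a given type is irreducible of dimension $\dim\calF+\chi(U,H/U)$, and all filtrations of the relevant types on $U$ and $H/U$ occur in it. The variety of chains of subspaces of given types is likewise irreducible. This has two consequences for a general $H$.
\begin{enumerate}
\item[(G1)] For any chain in $H$, there is one with the same types whose successive quotients are general and independent.
\item[(G2)] Every subspace has $\chi(U,H/U)\geq0$. Call $U$ \emph{isolated} if $\Hom(U,H/U)=0$. In that case $\Omega\to\calF$ is generically finite, so every subspace of this type gives a general point of $\Omega$.
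\end{enumerate}

For a list of partitions of total size $m^2$, we have $d>0$ if and only if $H\otimes H'$ is acyclic for independent general $H,H'$ in $\calF$. This is the usual criterion that the conormal spaces of the Schubert varieties be independent~\cite{Be,PS}. Hence a general $H$ has $h_0(H)=0$, and its subspaces satisfy
\begin{equation}\label{Eq:Horn}
 \chi(U\otimes U')\ \geq\ 0\ \geq\ \chi(H/U\otimes H/U')\,.
\end{equation}
Call $U$ \emph{tight} if $\chi(U\otimes H)=0$. Since
\begin{equation}\label{Eq:tight}
 2\chi(U\otimes H)\ =\ \chi(U\otimes U)-\chi(H/U\otimes H/U)\,,
\end{equation}
both terms on the right then vanish. If $U$ and $U'$ are tight, the two Euler characteristics in~\eqref{Eq:Horn} are equal, and so zero. Thus $\chi(X\otimes Y)=0$ whenever $X$ and $Y$ are quotients of tight subspaces by tight subspaces, and their shapes are symmetric Schubert problems. Tight lists are the Schubert positions of tight subspaces for general complete flags, so the quotients of $\blambda$ are the shapes of the $H/U$ with $U\neq H$ tight.

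Filtered spaces are representations of a star-shaped quiver, and the inequalities $\chi(U\otimes H)\geq0$ say that $H$ is semistable in the sense of King~\cite{Ki}. Semistable representations form an abelian category of finite length, in which the subobjects of $H$ are its tight subspaces. So tight subspaces are closed under sums and intersections, and we may speak of composition factors.

Now let $(F,H)\in\calL^\circ$. Intersecting $H$ with the flags gives a point of $\calF$, up to $\GL(H)$. An invariant irreducible hypersurface $C\subset\calF$ thus gives an irreducible hypersurface $\widetilde C\subset\calL^\circ$, which has dense real points if $C$ does. The tangent space to $\Gr(m,V)$ at $H$ consists of the bilinear forms on $H$, with $\angle$ acting by transposition, and the conormal space of $X_{\lambda^i}\Fdot^i$ is $(H\otimes H)_i$. Call a form \emph{admissible} if it vanishes on every $(H\otimes H)_i$. We record three facts.
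\begin{enumerate}
\item[(T1)] On $\calL^\circ$, the kernel of $d\pi$ is the space of admissible symmetric forms. The annihilator of its image is the space of relations $n=(n_i)$ in $S^2H$. Here $n_i\in S^2V=\mathfrak{sp}(V)$ pairs with a motion $\xi\in\mathfrak{sp}(V)$ of $\Fdot^i$ by $\tr(n_i\xi)$.
\item[(T2)] If $h_1(\wedge^2H)=0$, then $\calU$ is smooth of dimension $\dim B$ at $(F,H)$. Indeed, a dependence among the differentials of its $m^2$ equations is a relation in $H\otimes H$, and moving one flag at a time shows that its terms are alternating.
\item[(T3)] For $U\subset H$, the Lagrangian solutions $H'\supset U$ correspond to the Lagrangian subspaces of $\angle U/U$ that satisfy the conditions given by the shape of $H/U$ and the flags $F^U_j:=(F_j\cap\angle U+U)/U$. This holds because $\dim H'\cap F_j=\dim U\cap F_j+\dim (H'/U)\cap F^U_j$.
\end{enumerate}

\subsection{Counting dimensions}

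For $U\subset H$ with $Q=H/U$, put
\[
 \gamma(U)\ :=\ \chi(U,Q)+\chi(S^2Q)\,.
\]

\begin{lemma}\label{L:dim}
Fix the type of $U$.

{\rm(a)} The variety of points of $\calF$ together with an admissible symmetric form whose kernel has this type has dimension at most $\dim\calF+\gamma(U)$. Its real points are Zariski dense.

{\rm(b)} The variety of triples $(F,H,H')$ with $(F,H),(F,H')\in\calL^\circ$ and $H\cap H'$ of this type has dimension at most $\dim\calL+\gamma(U)$.

{\rm(c)} If either variety is nonempty, then $\chi(X,Q)\leq\chi(X\otimes Q)$ for all $X$, and therefore $\gamma(U)\leq\chi(S^2H)-\chi(S^2U)$.

The statements about forms also hold for alternating forms, with $\wedge^2$ in place of $S^2$.
\end{lemma}

\begin{proof}
(a) We must choose a point of $\Omega$ and a nondegenerate form $q$ on $Q$. The $i$th filtration imposes $\dim(S^2Q)_i$ linear conditions on $q$. Since $\GL(Q)$ is transitive on nondegenerate forms, a fixed $q$ imposes the same codimension on the $i$th filtration. This gives the bound.

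For density, fix a split real $q$, and let $\mu$ be a partition in the shape of $Q$. A complete flag $E_\bullet$ in $Q$ for which $q$ is admissible is obtained by choosing an isotropic flag up to $E_{\ell(\mu)}$, and then successively $E_b\subset E_{\mu_b}^\perp$ for $b>\ell(\mu)$. These flags form a tower of projective bundles over an isotropic flag variety of a split form, so real points are dense in each component. Choosing flags in $U$ and lifting to $H$ preserves this property.

(b) The count is the same. The stabilizer of $H$ and $U$ is transitive on the Lagrangian subspaces $H'$ with $H\cap H'=U$, and by (T3) the $i$th flag imposes codimension $\dim(S^2Q)_i$ on $H'$.

(c) In both cases $Q$ has a perfect pairing with a space of the same type, namely $Q$ or $H'/U$, in which weights $\geq x$ are orthogonal to weights $>-x$. So $Q$ has at most as many weights $y>-x$ as weights $y<x$, which is the first inequality. For the second, take $X=U$.
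\end{proof}

\begin{lemma}\label{L:vanish}
A general $H$ has $h_0(S^2H)=0$ and $h_1(\wedge^2H)=0$.
\end{lemma}

\begin{proof}
Every subspace has $\chi(U)\geq-h_1(H)=-2\eps$, so by~\eqref{Eq:Horn},
\begin{equation}\label{Eq:lower}
 2\chi(S^2U)\ =\ \chi(U\otimes U)+\chi(U)\ \geq\ -2\eps\,.
\end{equation}
If $U$ is the kernel of a general admissible symmetric form, Lemma~\ref{L:dim} gives $h_0(S^2H)\leq\gamma(U)\leq-\eps-\chi(S^2U)\leq0$.

If $U$ is the kernel of a general admissible alternating form, Lemma~\ref{L:dim} gives $\chi(\wedge^2U)\leq-h_1(\wedge^2H)\leq-h_1(\wedge^2U)$. Thus $h_0(\wedge^2U)=0$, which forces $\wedge^2(U/\sum_iU_i)=0$ and so $\chi(U)\leq1$. Then $2\chi(\wedge^2U)=\chi(U\otimes U)-\chi(U)\geq-1$, and hence $h_1(\wedge^2H)=0$.
\end{proof}

\begin{lemma}\label{L:common}
Let $(F,H),(F,H')\in\calL^\circ$ and $U=H\cap H'$, with $\gamma(U)\geq0$. Suppose that $H$ is general, or else that $\eps=0$ and both $H$ and $\wedge^2H$ are acyclic. Then $\chi(U)=\chi(H)$, and there is a tight subspace $K\subset U$ with $\chi(H/K)=0$ such that every relation in $S^2U$ lies in $S^2K$.
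\end{lemma}

\begin{proof}
The inequalities~\eqref{Eq:Horn} for two equal subspaces also hold under the second hypothesis, since $\chi(X\otimes X)=2\chi(\wedge^2X)+\chi(X)$. Put $Q=H/U$. As $\gamma(U)\geq0$, equality holds in Lemma~\ref{L:dim}(c) for $X=U$ and in~\eqref{Eq:lower}. That is,
\[
 \chi(U\otimes U)=0\,,\qquad\chi(U)=\chi(H)\,,\qquad\chi(U,Q)=\chi(U\otimes Q)\,.
\]
The last equality passes to subspaces of $U$, because $\chi(X\otimes Q)-\chi(X,Q)$ is additive and nonnegative.

The space $U\otimes Q$ has no relations. Under the first hypothesis, $\chi(S^2U)=-\eps=-h_1(S^2H)$, so $S^2U$ has $h_0=0$ and contains all relations in $S^2H$. Thus $S^2H/S^2U\supset U\otimes Q$ has none. Under the second hypothesis, $\wedge^2H/{\wedge^2U}\supset U\otimes Q$ is acyclic.

Let $K\subset U$ be minimal such that $U\otimes(U/K)$ has no relations. Any relation in $S^2U$ lies in $U\otimes K$, and so in $S^2K$. If $\varphi\in\Hom(K,Q)$, then $U\otimes(K/\ker\varphi)$ injects into $U\otimes Q$ and has no relations. Minimality gives $\varphi=0$. Therefore
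\[
 \chi(K\otimes Q)=\chi(K,Q)\leq0\qquad\text{and}\qquad\chi(K\otimes U)=-\chi(U\otimes(U/K))\leq0\,.
\]
Their sum $\chi(K\otimes H)$ is nonnegative by~\eqref{Eq:tight}. So both vanish, $K$ is tight, and $\chi(K\otimes K)=0$. It follows that $U\otimes(U/K)$ and its quotient $(U/K)\otimes(U/K)$ are acyclic. Then $S^2(U/K)$ and $\wedge^2(U/K)$ are acyclic, so $\chi(U/K)=0$ and $\chi(H/K)=0$.
\end{proof}

\subsection{Excess one}

\begin{proof}[Proof of Lemma~\ref{L:A}]
By Lemma~\ref{L:vanish} and (T1), $\pi$ maps $\calL$ onto a hypersurface $D$ with finite degree $\delta$. Let $F\in D$ be general. Its $\delta$ Lagrangian solutions give general points of $\calL$. Let $H$ be one of them.

Consider the tight subspaces $K\subset H$ with $\chi(H/K)=0$. By (T3), each lies in exactly $c(H/K)$ of the Lagrangian solutions, as the vanishing of $h_0(S^2H')$ makes every solution $H'/K$ simple. These subspaces are closed under intersection, since $\chi$ is additive and is nonpositive on subquotients in our category. Let $W$ be the smallest. If $H'$ is another Lagrangian solution, then $\gamma(H\cap H')\geq0$ by Lemma~\ref{L:dim}(b), so $W\subset H'$ by Lemma~\ref{L:common}. Thus $\delta=c(H/W)$ is the largest of the positive numbers $c(H/K)$. By Lemma~\ref{L:parity}, $\delta$ is even if $\blambda$ has a nontrivial quotient of excess zero, and $\delta=1$ otherwise.

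By (T2), $\calU$ is smooth at $(F,H)$. There the image of $d\pi$ is $T_FD$, and its kernel is spanned by one alternating form. Let $t$ be a coordinate on a disc transverse to $D$ at $F$. Near $H$, the preimage of the disc is a smooth curve. It has a coordinate $y$ on which $\angle$ acts by $y\mapsto-y$, and $t$ is an even function of $y$. If this function is nonzero, then $H$ is the limit of one cycle, of even length. If it is zero, then $H$ is the limit of no cycle. The $\delta$ solutions behave alike, so $D$ is not odd when $\delta$ is even.

Let $\delta=1$. If the function were zero, the fiber over $F$ would contain a complete irreducible curve on which $\angle$ acts with a single fixed point, at which the curve is smooth. This contradicts the Riemann--Hurwitz formula for its normalization. So $D$ is odd.
\end{proof}

\subsection{The function $f$}

From now on $\eps=0$. By Lemma~\ref{L:vanish}, $c>0$, and $H$, $S^2H$, and $\wedge^2H$ are acyclic for general $H$. Choose a basis of $H$, and for each $i$ a basis $(v^i_a)$ adapted to the $i$th filtration. Let $\theta_0$, $\theta_+$, and $\theta_-$ be the determinants of the maps $\bigoplus_iX_i\to X$ for $X=H$, $S^2H$, and $\wedge^2H$ in the resulting monomial bases. Then
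\[
 f\ :=\ \frac{\theta_+}{\theta_0^2\,\theta_-}
\]
does not depend on the bases. It is a real, $\GL(H)$-invariant rational function on $\calF$.

\begin{lemma}\label{L:sign}
Let $\blambda$ be nontrivial. Suppose that a general instance with real flags has $r$ real solutions, of which $r_\pm$ are Lagrangian with $\pm f>0$. Then $d-r\equiv c-2r_-$ modulo four. Moreover, $f$ is not constant.
\end{lemma}

\begin{proof}
The subspaces with $\overline H=\angle H$ form the Hermitian Grassmannian $\HG$ of~\cite{HSZ1}, which is diffeomorphic to $U(m)$. Nicolaescu~\cite{Ni} proved that $X_\lambda\Fdot\cap\HG$ is the closure of a cell of codimension $|\lambda|$ and is an integral cycle. He also proved that its dual class is, up to sign, the product of the exterior generators of $H^*(U(m))$ whose degrees are the diagonal hook lengths of $\lambda$. Since a hook is repeated, the signed count of the solutions in $\HG$ is zero. These solutions are transverse and lie in the open cells, as this holds for osculating flags~\cite{EH,MTV}.

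The tangent space to $\HG$ at $H$ consists of the Hermitian forms on $H$. Their matrix entries orient $\HG$, and the entries in the boxes of $\lambda^i$ in an adapted basis co-orient the $i$th cell. Neither depends on the basis, as the changes of basis form connected groups. At a real Lagrangian solution, take real bases and split the forms into real and imaginary parts. This shows that the local intersection number is the sign of $\theta_+\theta_-$, and so of $f$, up to a sign depending only on $\blambda$.

On $\HG$ the involution $\angle$ is complex conjugation. It multiplies the orientation by $(-1)^{\binom m2}$ and the $i$th co-orientation by $(-1)^{(|\lambda^i|-\ell(\lambda^i))/2}$. These signs have product $1$ because $\eps=0$. So the other solutions in $\HG$ form $p$ pairs with equal signs, and $2p\equiv r_+-r_-$ modulo four. Nonreal solutions outside $\LG(V)\cup\HG$ come in fours, so
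\[
 d-r\ \equiv\ (c-r_+-r_-)+2p\ \equiv\ c-2r_-\pmod 4\,.
\]
When all solutions are real, $p=0$, and so $r_+=r_-=c/2>0$. Thus $f$ is not constant.
\end{proof}

Let $\calF^\circ\subset\calF$ be the open set where $\theta_0\neq0$, that is, where $H=\bigoplus_iH_i$. Write $p_j$ for the projection to $H_j$. A subspace is \emph{graded} if $U=\bigoplus_iU_i$, equivalently if $\chi(U)=0$. Tight subspaces are graded wherever $\theta_0\theta_-\neq0$. Let $T$ be the torus with coordinates $t_{ij}$ for $i\neq j$. It acts on $\calF^\circ$ by applying $p_i+\sum_{j\neq i}t_{ij}p_j$ to the $i$th filtration, and this action preserves the type of every graded subspace.

Take $v^i_b\in\bigoplus_{j\neq i}H_j$ for $b>\ell(\lambda^i)$. Up to sign, $\theta_+$ and $\theta_-$ reduce to the determinants of the vectors $v^i_av^i_b$ and $v^i_a\wedge v^i_b$ in $\bigoplus_{i<j}H_i\otimes H_j$, for $(a,b)\in\lambda^i$ with $a\leq\ell(\lambda^i)<b$. These two matrices are interchanged by the element $\tau\in T$ with $\tau_{ij}=\operatorname{sign}(j-i)$. Hence $f\circ\tau=\pm1/f$, and \emph{no hypersurface of zeros or poles of $f$ in $\calF^\circ$ is $T$-stable}. A general point of such a hypersurface therefore has a translate that is general in $\calF$.

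The \emph{support} of a relation $n$ in $S^2H$ is the sum of the images of the maps $n_i\colon H^*\to H$. On $\calF^\circ$ it is graded. To see this, write $n_i=\sum_{j\neq i}(\nu_{ij}+\nu_{ij}^T)$ with $\nu_{ij}\colon H_j^*\to H_i$. Then $\nu_{ij}^T=-\nu_{ji}$, and the support is the sum of the images of the $\nu_{ij}$.

\begin{lemma}\label{L:fold}
Let $C\subset\calF^\circ$ be an irreducible hypersurface along which $f$ has a pole. Then $\theta_+$ vanishes simply along $C$, $\theta_-$ does not vanish identically on $C$, and $\pi$ is generically finite on $\widetilde C$.
\end{lemma}

\begin{proof}
At a general point of $C$, let $q$ be a general admissible symmetric form. Put $U:=\bigoplus_i(H_i\cap\ker q)$ and $Q:=H/U$. The bounds in Lemma~\ref{L:dim}(a,c) hold for this $U$ in place of the kernel. Indeed, fix the decomposition $Q=\bigoplus_iQ_i$, on whose diagonal blocks $q$ vanishes. The $i$th condition involves only the injection $Q_i\to(Q/Q_i)^*$ given by $q$, and $\GL(Q/Q_i)$ is transitive on injections, so the count in (a) is unchanged. Also, one of the two orthogonal subspaces in the proof of (c) lies in $Q_i$, where $q$ is injective.

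Our family of filtrations and forms has dimension $\dim\calF-1+h_0(S^2H)$. Since $U$ is graded, its type occurs in a general $H$, so
\[
 0\ \leq\ h_0(S^2H)-1\ \leq\ \gamma(U)\ \leq\ -\chi(S^2U)\ \leq\ 0\,.
\]
Thus $q$, and the relation $n$ in $S^2H$, are unique up to scalars. The family is also dense in a component of the variety just counted, so the filtrations on $U$ are general. By (G1), $S^2U$ has no relations.

The derivative of $\theta_+$ when the $i$th filtration moves by $\xi\in\operatorname{End}(H)$ is a fixed nonzero multiple of $\tr(\xi n_iq)$. If every $n_iq$ were zero, then the support of $n$, which is graded, would lie in $U$. This is impossible, so $\theta_+$ vanishes simply. As $f$ has a pole, $\theta_-\neq0$. Lemma~\ref{L:dim} now gives $\chi(S^2\ker q)\leq0\leq\chi(\wedge^2\ker q)$, so $\ker q$ is graded and equals $U$.

Since $C$ is not $T$-stable, $\tr(p_jn_iq)\neq0$ for some $i\neq j$. It follows that $qn_iq\neq0$, for otherwise $p_jn_iq$ would map $H$ into $U$ and $U$ to zero. For $S\in S^2H\subset\mathfrak{sp}(V)$, replace $\Fdot^i$ by $(1+S)\Fdot^i$. This preserves the filtrations on $H$. It changes the velocity of the $i$th filtration along the vector $q\in\ker d\pi$ by $\xi=Sq$, and so it changes the derivative of $\theta_+$ along $q$ by a nonzero multiple of $\tr(Sqn_iq)$. Hence $\ker d\pi$ is not tangent to $\widetilde C$ at a general point.
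\end{proof}

If $f$ is not constant, then it has a pole in $\calF^\circ$, since it is invariant and the filtrations with given $H_1,\dotsc,H_s$ form a projective variety. By Lemma~\ref{L:fold}, $\calL\to B$ then has ramification index two along a hypersurface, so $c\geq2$. With Lemma~\ref{L:sign}, this shows that \emph{$\blambda$ is trivial if and only if $f$ is constant}.

If $W$ is tight, the matrices defining $f$ are block triangular. The blocks for $W\otimes(H/W)$ in $\theta_+$ and $\theta_-$ cancel, and so
\begin{equation}\label{Eq:mult}
 f(H)\ =\ \pm f(W)\,f(H/W)\,.
\end{equation}
By (G1), a subquotient of a general $H$ in our category is therefore trivial exactly when all its composition factors are. By (G1) again, the composition factors of $H$ are general and independent. So the nontrivial ones are pairwise nonisomorphic, as $f$ distinguishes them.

\subsection{Excess zero}

Let $H$ be general and nontrivial. Call a tight subspace $W$ \emph{extreme} if it is maximal subject to $H/W$ being nontrivial. Then $H/W$ has a unique simple subobject, which is its only nontrivial composition factor. We denote it by $S_W$.

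\begin{lemma}\label{L:extreme}
There are exactly $e(\blambda)$ extreme subspaces. The factors $S_W$ are pairwise nonisomorphic and have the same type. An intersection $R$ of extreme subspaces is isolated, and the nontrivial factors of $H/R$ are the corresponding $S_W$.
\end{lemma}

\begin{proof}
If $W\neq W'$ are extreme, then $H/(W+W')$ is trivial. So $S_W$ is a factor of $W'$, and it differs from $S_{W'}$. If $R=\bigcap_jW_j$, then $H/R$ embeds in $\bigoplus_jH/W_j$. Its nontrivial factors are the $S_{W_j}$, and its socle is their sum. None of these is a factor of $R$, so $\Hom(R,H/R)=0$.

Take $R=W_1\cap W_2$, and let $X=S_1\oplus S_2$ be the socle of $H/R$. It is isolated in $H/R$, so it is general by (G2). Thus $0\leq\chi(S_1,S_2)\leq\dim\Hom(S_1,S_2)=0$, and likewise $\chi(S_2,S_1)=0$. The dimension vectors $\alpha,\beta$ of $S_1,S_2$ are Schur roots of the star-shaped quiver, and they are imaginary because $f$ is not constant on either type. As $\chi(\,\cdot\,,\cdot\,)$ is the Euler form, $(\alpha,\beta)=0$ for its symmetrization.

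We claim that $\alpha=\beta$. The Weyl group permutes the positive imaginary roots, and we may move $\alpha$ so that $(\alpha,v)\leq0$ for every simple root $v$~\cite[Prop.~5.2]{Ka}. Then $(\alpha,v)=0$ on the support of $\beta$. Both supports are connected and contain the central vertex, so that of $\beta$ lies in that of $\alpha$. The restriction $\alpha'$ of $\alpha$ to the support of $\beta$ is positive, with $(\alpha',v)\geq0$ there. This support is not of finite type, so it is affine and all $(\alpha',v)$ vanish on it~\cite[Thm.~4.3]{Ka}. Hence $\alpha=\alpha'$, and $\alpha$ and $\beta$ are proportional isotropic roots. For an isotropic Schur root $\alpha$, a general representation of dimension $N\alpha$ is a sum of $N$ indecomposables of dimension $\alpha$~\cite[Thm.~3.8]{Sch}. Applying this to a common multiple of the original roots proves the claim.

So $S_1$ and $S_2$ are isolated subspaces of $X$ of the same type, and they give general points of one irreducible variety of chains. The preimage of $S_1$ in $H$ lies in exactly one extreme subspace, namely $W_2$, and symmetrically for $S_2$. Hence $W_1$ and $W_2$ have the same type. The extreme subspaces are therefore the tight subspaces of largest dimension with nontrivial quotient. By irreducibility they all have the same Schubert position for general complete flags, and so their number is the intersection number $e(\blambda)$.
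\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:B}]
Over a general point of a hypersurface of $B$, the fiber of $\calL$ is finite and lies in $\calL^\circ$. A Lagrangian solution with $\theta_+\theta_-\neq0$ is a simple point of~\eqref{Eq:int} and does not affect the sign of the monodromy.

(a) An odd hypersurface is thus the closure of $\pi(\widetilde C)$ for a component $C$ of $\{\theta_+\theta_-=0\}$. Real points are dense in $C$ by Lemma~\ref{L:dim}(a).

(b) Let $W_1,\dotsc,W_e$ be the extreme subspaces of $H$, where $e\geq2$. Put $R:=\bigcap_jW_j$ and $Y_j:=\bigcap_{i\neq j}W_i$. By~\eqref{Eq:mult} and Lemma~\ref{L:extreme}, there is a real constant $\kappa$ with
\[
 f(H)\ =\ \kappa\,f(R)^{1-e}f(Y_1)\dotsb f(Y_e)\,.
\]
Multiply these over the $c$ Lagrangian solutions of a general instance with real flags.

Let $Y\subset V$ be any of the subspaces $R$ or $Y_j$ that occurs. It is isolated, so $(F,H,Y)$ is a general point of the irreducible variety of triples of its type. In particular the flags induced on $\angle Y/Y$ are general. By (T3), $Y$ lies in exactly $c(H/Y)$ Lagrangian solutions, and by (G2) it plays the same role in each of them. The numbers $c(H/Y)$ and $c$ are even, by Lemma~\ref{L:parity}. The subspaces $Y$ of each type that occur are permuted by conjugation, so $\prod_Hf(H)$ is the square of a real number. Hence $r_-$ is even, and $d-r\equiv c$ modulo four by Lemma~\ref{L:sign}. An instance with only real solutions shows that $4\mid c$.

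(c) Let $W$ be the only extreme subspace. For its type, $\Omega\to\calF$ is birational, and it is $T$-equivariant over $\calF^\circ$. Choose a hypersurface of poles of $f(H/W)$ on which $\theta_0(H/W)\neq0$. Its preimage in $\Omega$ is not $T$-stable, so it meets the open set on which $\Omega\to\calF$ is an isomorphism. By~\eqref{Eq:mult}, we obtain a hypersurface $C\subset\calF^\circ$ of poles of $f$, along which $W$ is general.

Let $(F,H)\in\widetilde C$ be general, and let $n$ be the relation in $S^2H$. By Lemma~\ref{L:fold}, the closure of $\pi(\widetilde C)$ is a hypersurface $D$, and by (T1), $n$ spans its conormal space at $F$. By (T2), $\calU=\calL$ near $(F,H)$, so $H$ is the limit of exactly one cycle, a transposition. It remains to show that every other Lagrangian solution $H'$ of $F$ has $\theta_+\theta_-\neq0$.

Suppose not. Then $(F,H')$ is a general point of some $\widetilde{C'}$ dominating $D$, where $C'$ is a component of $\{\theta_+\theta_-=0\}$. Put $U=H\cap H'$. Any relation in $S^2H'$ is conormal to $D$, and so is a multiple of $n$. Thus
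\begin{equation}\label{Eq:inU}
 \text{if }\theta_+(H')=0\text{, then $n$ is a relation in }S^2U\,.
\end{equation}

We claim that $\gamma(U)\geq0$. Otherwise, by Lemma~\ref{L:dim}(b), our family of triples $(F,H,H')$, which has dimension $\dim B-1$, is dense in a component of the variety of triples. This component is stable when the connected stabilizer of $H$ and $H'$ in $\Sp(V)$ acts on each flag separately. That group induces the full stabilizer of $U$ in $\GL(H)$, and also in $\GL(H')$. So $(H,U)$ and $(H',U)$ are both general points of the same variety $\Omega$, and $C'=C$. By~\eqref{Eq:inU}, the support of $n$ lies in $U$, and so in $U':=\bigoplus_iU_i$. Now $U'$ is general of its type, because $U$ is. That type occurs in a general point of $\calF$, because $U'$ is graded. By (G1), $S^2U'$ has no relations. This contradiction proves the claim.

Lemma~\ref{L:common} now applies, and in particular $U=\bigoplus_iU_i$. Suppose that $\theta_+(H')=0$. Then $n$ lies in $S^2K$ for a tight subspace $K\subset U$. By (T3), $c(H/K)\geq2$, so $H/K$ is nontrivial. Both $K$ and $W$ are graded, so passing to a general $T$-translate shows that $K\subset W$. But $S^2W$ has no relations, a contradiction.

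So $\theta_+(H')\neq0$. Then $\theta_0(H')\neq0$, $f$ vanishes along $C'$, and $\calL\to B$ is a local isomorphism at $(F,H')$. Hence moving $\Fdot^i$ by an element $\xi\in\mathfrak{sp}(V)$ that preserves $H'$ is tangent to $\widetilde{C'}$ exactly when $\tr(n_i\xi)=0$. Every $\xi\in S^2H'$ is tangent, so $n_i$ preserves $H'$. As $n_i\in S^2H$, it maps $H'$ into $U$ and $U$ to zero. Let $\xi$ induce the projection $p_j$ on $H'$. This projection preserves $U$, so $\tr(n_i\xi)=2\tr(n_ip_j|_{H'})=0$. Thus $T$ is tangent to $C'$ at its general point, and $C'$ is $T$-stable. This is impossible for a hypersurface of zeros of $f$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:sharp}]
Cases (2) and (3) of Theorem~\ref{Th:main} both require a tight list with $k>0$. Note that a nontrivial problem has at least three nonempty partitions. In case (3), $H$ has two nontrivial factors of the same type, by Lemma~\ref{L:extreme}. So three partitions have $\ell(\lambda^i)\geq2$, and $m\geq6$.

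In case (2), let $K$ be tight with $H/K$ nontrivial and $\chi(H/K)=0$. The relations in $H$ form a general plane in $\bigoplus_iH_i$. They lie in $K$, as $\chi(K)=-2$, so $\dim K_i\geq\min\{2,\ell(\lambda^i)\}$. Thus three partitions have $\ell(\lambda^i)\geq3$, and $m\geq7$.
\end{proof}

\begin{remark}
Hein, Sottile, and Zelenko suggested at the end of~\cite{HSZ2} that when $\sum_i\ell(\lambda^i)=m{+}2$, the congruence holds exactly when $\calL\to\pi(\calL)$ has positive-dimensional general fibers. By Lemma~\ref{L:A} the general fiber is always finite, and yet the second problem of Example~\ref{Ex:new} satisfies the congruence.

Cases (2) and (3) give new congruences for osculating flags, since these are isotropic. We do not classify the problems for which the congruence holds for osculating flags alone, and that class appears to be larger. The experiments reported in~\cite{HSZ2} show the congruence for $(3,1,1)^2\cdot(2,1)^2$ and $(3,2,1)^2\cdot(2,1)\cdot(1)$ on $\Gr(4,\C^8)$. By Corollary~\ref{C:sharp}, both problems violate it for suitable real isotropic flags.
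\end{remark}

\begin{thebibliography}{99}

\bibitem{Be}
P.~Belkale, \emph{Geometric proofs of Horn and saturation conjectures}, J. Algebraic Geom. \textbf{15} (2006), 133--173.

\bibitem{BK}
P.~Belkale and S.~Kumar, \emph{Eigencone, saturation and Horn problems for symplectic and odd orthogonal groups}, J. Algebraic Geom. \textbf{19} (2010), 199--242.

\bibitem{BKR}
P.~Belkale, S.~Kumar, and N.~Ressayre, \emph{A generalization of Fulton's conjecture for arbitrary groups}, Math. Ann. \textbf{354} (2012), 401--425.

\bibitem{DW}
H.~Derksen and J.~Weyman, \emph{The combinatorics of quiver representations}, Ann. Inst. Fourier \textbf{61} (2011), 1061--1131.

\bibitem{EH}
D.~Eisenbud and J.~Harris, \emph{Divisors on general curves and cuspidal rational curves}, Invent. Math. \textbf{74} (1983), 371--418.

\bibitem{EG}
A.~Eremenko and A.~Gabrielov, \emph{Degrees of real Wronski maps}, Discrete Comput. Geom. \textbf{28} (2002), 331--347.

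\bibitem{FM}
L.~M. Feh\'er and \'A.~K. Matszangosz, \emph{Halving spaces and lower bounds in real enumerative geometry}, {\tt arXiv:2006.11251}.

\bibitem{HSZ1}
N.~Hein, F.~Sottile, and I.~Zelenko, \emph{A congruence modulo four in real Schubert calculus}, {\tt arXiv:1211.7160}.

\bibitem{HSZ2}
N.~Hein, F.~Sottile, and I.~Zelenko, \emph{A congruence modulo four for real Schubert calculus with isotropic flags}, {\tt arXiv:1405.7761}.

\bibitem{Ka}
V.~G. Kac, \emph{Infinite-dimensional Lie algebras}, third ed., Cambridge University Press, 1990.

\bibitem{Ki}
A.~D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford \textbf{45} (1994), 515--530.

\bibitem{Lu}
K.~Lu, \emph{Lower bounds for numbers of real self-dual spaces in problems of Schubert calculus}, {\tt arXiv:1710.06534}.

\bibitem{MT}
E.~Mukhin and V.~Tarasov, \emph{Lower bounds for numbers of real solutions in problems of Schubert calculus}, {\tt arXiv:1404.7194}.

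\bibitem{MTV}
E.~Mukhin, V.~Tarasov, and A.~Varchenko, \emph{Schubert calculus and representations of the general linear group}, J. Amer. Math. Soc. \textbf{22} (2009), 909--940.

\bibitem{Ni}
L.~I. Nicolaescu, \emph{Schubert calculus on the Grassmannian of hermitian lagrangian spaces}, Adv. Math. \textbf{224} (2010), 2361--2434.

\bibitem{Pr}
P.~Pragacz, \emph{Algebro-geometric applications of Schur $S$- and $Q$-polynomials}, Topics in invariant theory, Lecture Notes in Math., vol. 1478, Springer, 1991, pp.~130--191.

\bibitem{PS}
K.~Purbhoo and F.~Sottile, \emph{The recursive nature of cominuscule Schubert calculus}, Adv. Math. \textbf{217} (2008), 1962--2004.

\bibitem{Sch}
A.~Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. (3) \textbf{65} (1992), 46--64.

\end{thebibliography}
\end{document}
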